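\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}

\title{Independent Sets in Flag Spheres:\\ Beyond the Square-Root Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha(d,n)$ be the largest independence number of a flag $(d-1)$-sphere on $n$ vertices. The best previous lower bound, due to De Loera, Fang, Lu, Wei and Zheng, is $n-4\sqrt n+O(1)$ for every $d\ge4$. We prove that $\alpha(d,n)\ge n-O(n^{1/k})$ whenever $d>\binom{k+1}{2}$. In particular, $\alpha(7,n)=n-\Theta(n^{1/3})$. We also show that $\alpha(d,n)\ge n-(\sqrt{15}+o(1))\sqrt n$ for all $d\ge4$, which disproves their conjecture that the constant $4$ is optimal for $d=4,5$. For flag polytopes, by contrast, the maximum is $n-\Theta(\sqrt n)$ for every $d\ge4$. Without the flag condition, we determine the maximum for spheres exactly.
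\end{abstract}

\section{Introduction}

A set of vertices of a simplicial complex $\Delta$ is \emph{independent} if it contains no edge, and the \emph{independence number} $\alpha(\Delta)$ is the largest size of such a set. When $\Delta$ bounds a simplicial polytope, $\alpha(\Delta)$ is the largest number of pairwise disjoint facets of the dual polytope. The invariant is especially natural for \emph{flag} complexes, in which every clique is a face, so that the graph carries all of the topology. Its study for flag spheres goes back to Chudnovsky and Nevo \cite{CN}.

\begin{problem}
Find the maximum $\beta(d,n)$ of $\alpha(\Delta)$ over all simplicial $(d-1)$-spheres $\Delta$ with $n$ vertices, and the maximum $\alpha(d,n)$ over those that are flag.
\end{problem}

De Loera, Fang, Lu, Wei and Zheng \cite{DFLWZ} showed that $\beta(d,n)=n-\Theta(n^{1/\lfloor d/2\rfloor})$ for $d\ge4$. A refinement of their argument gives the exact value. Write
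\begin{equation}\label{eq:phi}
\varphi_d(m)=\binom{m-\lceil d/2\rceil}{\lfloor d/2\rfloor}+\binom{m-\lfloor d/2\rfloor-1}{\lceil d/2\rceil-1}.
\end{equation}
For $m>d$, this is the number of facets of the cyclic polytope $C(d,m)$.

\begin{theorem}\label{thm:beta}
For $d\ge4$ and $n\ge d+3$,
\[
\beta(d,n)=n-\min\{m>d:\ m+\varphi_d(m)\ge n\}.
\]
\end{theorem}

For polytopes, the corresponding statement follows from a separation theorem of Klee \cite{Klee} together with the Upper Bound Theorem.

Our main concern is the flag case, where it is convenient to work with the \emph{deficit} $\delta_d(n)=n-\alpha(d,n)$. Chudnovsky and Nevo conjectured that $\alpha(d,n)\le n/2$. Shah \cite{Shah} refuted this for every $d\ge4$, using neighborly cubical spheres to obtain deficit $O(n/(\log n)^{\lfloor d/2\rfloor-1})$. By subdividing edges in a join of two cycles, the authors of \cite{DFLWZ} then proved
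\begin{equation}\label{eq:old}
\Omega\bigl(n^{1/\lfloor d/2\rfloor}\bigr)\le\delta_d(n)\le4\sqrt n+O(1)\qquad(d\ge4),
\end{equation}
as well as $\delta_d(n)\ge\sqrt{12n}-O(1)$ for $d=4,5$. They left the order of $\delta_d(n)$ open for all $d\ge6$. Our main result shows that the exponent $1/2$ in \eqref{eq:old} is not the correct one for any $d\ge7$, and that the correct exponent tends to zero as $d$ grows.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $d>\binom{k+1}{2}$. Then
\[
\alpha(d,n)\ge n-(k^2+o(1))\,n^{1/k}.
\]
For $d=7$ the exponent is optimal:
\[
(60n)^{1/3}-O(1)\le\delta_7(n)\le(9+o(1))\,n^{1/3}.
\]
\end{theorem}

Thus one may take $k=3$ for $d\ge7$, $k=4$ for $d\ge11$, and $k\approx\sqrt{2d}$ in general. The construction for $k=3$ is built around Sch\"onhardt's prism \cite{Sch}, whose triangulated boundary cannot be filled without a new vertex. For larger $k$ we use an analogue whose facets are indexed by tournaments. Other higher-dimensional analogues of this prism, in products of two simplices, were given by Santos and by Ceballos, Padrol and Sarmiento; see \cite{CPS}.

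For $d=4,5$, Conjecture~6.1 of \cite{DFLWZ} asserts that $\delta_d(n)/\sqrt n\to4$. This is false.

\begin{theorem}\label{thm:15}
For every $d\ge4$,
\[
\alpha(d,n)\ge n-(\sqrt{15}+o(1))\sqrt n.
\]
\end{theorem}

Finally, the spheres used in \cite{DFLWZ} to prove \eqref{eq:old} are boundaries of polytopes, and this is exactly what limits their exponent. Let $\alpha_{\rm pol}(d,n)$ be the maximum of $\alpha(\partial P)$ over simplicial $d$-polytopes $P$ with $n$ vertices and flag boundary.

\begin{theorem}\label{thm:pol}
For every $d\ge4$,
\[
n-4\sqrt n-O(1)\le\alpha_{\rm pol}(d,n)\le n-\sqrt{2n}+\tfrac12.
\]
In particular, $\alpha_{\rm pol}(d,n)=n-\Theta(\sqrt n)$.
\end{theorem}

We do not determine the order of $\delta_d(n)$ for $d=6$ or $d\ge8$, nor the optimal constant for $d=4,5$.

\medskip
\noindent{\bf Structure of the paper:} Section~2 fixes notation and records the tools we need. Theorem~\ref{thm:beta} is proved in Section~3, Theorems~\ref{thm:main} and~\ref{thm:15} in Section~4, and Theorem~\ref{thm:pol} in Section~5. Section~6 lists the remaining questions.

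\section{Basic notation}

\subsection{Simplicial complexes and face numbers}

We write $f_i(\Delta)$ for the number of $i$-dimensional faces of $\Delta$, $\lk(F,\Delta)$ for the link of a face $F$, $\Delta\setminus I$ for the subcomplex of faces disjoint from $I$, and $*$ for the join. The boundary of the $d$-dimensional cross-polytope is $O_d$. In asymptotic statements $d$ and $k$ are fixed. The $h$-numbers of a $(d-1)$-dimensional complex are defined by
\begin{equation}\label{eq:h}
\sum_j h_j(\Delta)t^j=\sum_{F\in\Delta}t^{|F|}(1-t)^{d-|F|},
\end{equation}
and we put $H_j=h_0+\dots+h_j$.

Homology is taken over $\mathbb Q$. A \emph{homology $(d-1)$-sphere} is a $(d-1)$-dimensional complex in which the link of each face $F$, including $F=\emptyset$, has the homology of a $(d-1-|F|)$-sphere. Simplicial spheres and all their links are homology spheres. The first two facts below can be found in \cite[Chapter~II]{Stanley}, and the third is due to Athanasiadis \cite{Ath}.

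\begin{lemma}\label{lm:facts}
\begin{enumerate}
\item A homology $(d-1)$-sphere satisfies $h_j=h_{d-j}\ge1$ for $0\le j\le d$.
\item Let $B$ be a $(c-1)$-dimensional complex on $m$ vertices. If the reduced homology of $\lk(F,B)$ vanishes in degrees below $\dim\lk(F,B)$ for every $F\in B$, then $B$ is Cohen--Macaulay and $h_j(B)\le\binom{m-c+j-1}{j}$.
\item A flag homology $(d-1)$-sphere satisfies $h_j\ge\binom dj$.
\end{enumerate}
\end{lemma}

\subsection{Operations on flag spheres}

Subdividing an edge $e$ of a flag complex removes $e$ from the graph and adds a vertex adjacent to the ends of $e$ and to their common neighbors. Contracting $e$ identifies its ends. We use the following facts from \cite[Sections~5 and~6]{LN}.

\begin{lemma}\label{lm:moves}
Let $e$ be an edge of a flag PL sphere. Subdividing $e$ gives a flag PL sphere. If $e$ lies in no induced $4$-cycle, then contracting $e$ also gives a flag PL sphere.
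\end{lemma}

Our constructions produce only certain vertex numbers. The next lemma fills in the others.

\begin{lemma}\label{lm:alln}
Fix $d\ge4$, $k\ge2$ and $a,b>0$. Suppose that for each integer $q\ge2$ there is a flag PL $(d-1)$-sphere $\Delta_q$ with an independent set $I_q$ such that
\[
|I_q|=aq^k+O(q^{k-1}),\qquad f_0(\Delta_q)-|I_q|=bq+O(1),
\]
and at least two vertices of $I_q$ have link $O_{d-1}$. Then, for every $d'\ge d$,
\[
\delta_{d'}(n)\le(ba^{-1/k}+o(1))\,n^{1/k}.
\]
\end{lemma}

\begin{proof}
The hypotheses are preserved by suspension, so assume $d'=d$.

Given two of the spheres, delete from each a vertex of its independent set with link $O_{d-1}$, and identify the two links. The result is a PL sphere with $2d$ fewer vertices than the two spheres together. It is flag, because vertex links in flag complexes are induced. The identified links avoid both independent sets, so the union of what remains of these sets is independent. Since each sphere has two suitable vertices, we can glue any number of them in a chain.

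Let $N(q)=f_0(\Delta_q)-2d$. Choosing the largest $q$ with $N(q)\le r$, we can write any large $r$ as $N(q)+r'$, where $q\sim(r/a)^{1/k}$ and $0\le r'=O(r^{1-1/k})$. Apply this to $r=n-2d$ and then to the successive remainders. After a bounded number of steps we obtain
\[
n=2d+N(q_1)+\dots+N(q_j)+r_0,
\]
where $q_1\sim(n/a)^{1/k}$, while $q_2,\dots,q_j$ and $r_0\ge0$ are $o(n^{1/k})$. Glue $\Delta_{q_1},\dots,\Delta_{q_j}$ in a chain and perform $r_0$ edge subdivisions. These create no edge between old vertices. The resulting flag sphere has $n$ vertices, and all but $bq_1+o(n^{1/k})$ of them form an independent set.
\end{proof}

\section{The value of $\beta(d,n)$}

As in \cite{DFLWZ}, we apply the Dehn--Sommerville relations to a sphere and to the links of its independent vertices. The additional ingredient is that deleting these vertices leaves a Cohen--Macaulay $(d-2)$-skeleton.

\begin{lemma}\label{lm:upper}
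Let $d\ge4$, let $I$ be a nonempty independent set in a simplicial $(d-1)$-sphere $\Delta$, and let $m=f_0(\Delta)-|I|$. Then
\[
\sum_{v\in I}h_{\lfloor d/2\rfloor}(\lk(v,\Delta))\le\varphi_d(m).
\]
\end{lemma}

\begin{proof}
Put $r=\lfloor d/2\rfloor$, $s=d-1-r$, $L_v=\lk(v,\Delta)$ and $A=\Delta\setminus I$. Define $h_j(A)$ by \eqref{eq:h} with the parameter $d$, even if $\dim A=d-2$. A face of $\Delta$ contains at most one vertex of $I$. Hence
\[
H_j(\Delta)=H_j(A)+\sum_{v\in I}H_{j-1}(L_v),\qquad f_{d-1}(\Delta)\ge\sum_{v\in I}f_{d-2}(L_v).
\]
The number of facets is the sum of the $h$-numbers, so Lemma~\ref{lm:facts}(1) gives
\[
f_{d-1}(\Delta)=H_r(\Delta)+H_s(\Delta),\qquad f_{d-2}(L_v)=H_{r-1}(L_v)+h_r(L_v)+H_{s-1}(L_v).
\]
Combining these four relations, we get
\begin{equation}\label{eq:DS}
\sum_{v\in I}h_r(L_v)\le H_r(A)+H_s(A).
\end{equation}

Let $B$ be the $(d-2)$-skeleton of $A$. It has dimension $d-2$, as it contains each $L_v$. By \eqref{eq:h}, $h_j(B)=H_j(A)$ for $j<d$. For $F\in B$, the complex $\Lambda=\lk(F,\Delta)$ is a homology sphere of dimension $e=d-1-|F|$. Since $I$ is independent, the $i$th homology of the pair $(\Lambda,\Lambda\setminus I)$ is
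\[
\bigoplus_{v\in I\cap V(\Lambda)}\widetilde H_{i-1}(\lk(v,\Lambda)),
\]
which vanishes for $i\ne e$. Thus $\Lambda\setminus I$ has no reduced homology in degrees at most $e-2$. The same then holds for its $(e-1)$-skeleton, which is $\lk(F,B)$. Lemma~\ref{lm:facts}(2) yields $H_j(A)\le\binom{m-d+j}{j}$ for $j<d$. Substituting this into \eqref{eq:DS} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:beta}]
Let $\mu$ be the minimum in the statement, and let $I$ be a maximum independent set in an $n$-vertex $(d-1)$-sphere. Put $m=n-|I|$. A vertex link has at least $d$ vertices, so $m\ge d$. Lemmas~\ref{lm:upper} and~\ref{lm:facts}(1) give $n\le m+\varphi_d(m)$. Since $\varphi_d(d)=2$ and $n\ge d+3$, we have $m>d$, and therefore $m\ge\mu$.

Conversely, following \cite{CN}, stellarly subdivide $n-\mu\le\varphi_d(\mu)$ facets of $\partial C(d,\mu)$. The new vertices are independent.
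\end{proof}

\begin{corollary}\label{cor:7}
We have $\delta_7(n)\ge(60n)^{1/3}-O(1)$.
\end{corollary}

\begin{proof}
In a flag $6$-sphere, every vertex link has $h_3\ge20$ by Lemma~\ref{lm:facts}(3). Lemma~\ref{lm:upper} then gives $20(n-m)\le2\binom{m-4}{3}\le m^3/3$.
\end{proof}

\section{The bounds on $\alpha(d,n)$}

\subsection{The lower bound in higher dimensions}

Suppose that each vertex of a finite graph is assigned a vector. A \emph{clique expansion} of a point is an expression of that point as a linear combination, with strictly positive coefficients, of the vectors of a clique. The empty clique gives an expansion of $0$.

If every point of $\R^d$ has exactly one clique expansion, then the vectors of each clique are linearly independent, and the cones they span form a complete simplicial fan. The clique complex is then a flag PL $(d-1)$-sphere. We construct our spheres in this way.

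Fix $k\ge2$. An \emph{arc} is an ordered pair $ab$ of distinct elements of $[k]$, and the arcs $ab$ and $ba$ are \emph{opposite}. Let $U$ be the real vector space generated by symbols $\xi_{ab}$, one for each arc, subject to
\[
\xi_{ab}+\xi_{ba}=0\quad(a\ne b),\qquad\sum_{b\ne a}\xi_{ab}=0\quad(a\in[k]).
\]
For an antisymmetric array $g$, the sum $\sum_{a<b}g_{ab}\xi_{ab}$ vanishes exactly when $g_{ab}=\psi_a-\psi_b$ for some $\psi\in\R^k$. Consequently $\dim U=\binom k2-(k-1)=\binom{k-1}{2}$.

Call an array $y=(y_{ab})$ indexed by arcs \emph{reduced} if $y_{ab}\ge0$ and $y_{ab}y_{ba}=0$ for all arcs. Reduced arrays correspond bijectively to antisymmetric arrays, via $g_{ab}=y_{ab}-y_{ba}$ and $y_{ab}=\max(g_{ab},0)$.

\begin{lemma}\label{lm:reduced}
For every $(\lambda,z)\in\R^k\times U$ there are a unique $\theta\in\R$ and a unique reduced array $y$ with
\begin{equation}\label{eq:reduced}
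\lambda_a=\theta+\sum_{b\ne a}y_{ab}\quad(a\in[k]),\qquad z=\sum_{a\ne b}y_{ab}\,\xi_{ab}.
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from a maximum principle. Let $(\theta,y)$ and $(\theta',y')$ be two solutions, with antisymmetric arrays $g$ and $g'$. Then $g'_{ab}=g_{ab}+\psi_a-\psi_b$ for some $\psi$. If $\psi$ is constant, the solutions coincide.

Otherwise, let $\psi$ attain its maximum at $a$ and its minimum at $b$. Then $y'_{ac}\ge y_{ac}$ for all $c\ne a$, and $y'_{bc}\le y_{bc}$ for all $c\ne b$. The equation for $\lambda_a$ gives $\theta'\le\theta$, and the equation for $\lambda_b$ gives $\theta'\ge\theta$. So equality holds throughout. In particular, $y'_{ab}=y_{ab}$ and $y'_{ba}=y_{ba}$. Hence $g'_{ab}=g_{ab}$, contradicting $\psi_a>\psi_b$.

The map $(\theta,g)\mapsto(\lambda,z)$ is therefore injective. It is also continuous and positively homogeneous, and its source and target both have dimension $1+\binom k2$. By invariance of domain, its image contains a neighborhood of $0$, so it is onto.
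\end{proof}

A \emph{selector} is a function $\rho:[k]\to[k]$ with $\rho(\rho(a))\ne a$ for all $a$; in particular $\rho(a)\ne a$. We order selectors pointwise. Let $e_1,\dots,e_k$ be the standard basis of $\R^k$.

\begin{definition}
The graph $G_k$ has the following vertices, with vectors in $\R^k\times U$:
\[
o=\Bigl(\sum_a e_a,\,0\Bigr),\qquad x_{ab}=(e_a,\,\xi_{ab}),\qquad p_\rho=\Bigl(0,\,\sum_a\xi_{a\rho(a)}\Bigr),
\]
where $ab$ ranges over arcs and $\rho$ over selectors. We say that $x_{ab}$ \emph{uses} the arc $ab$, and that $p_\rho$ uses the $k$ arcs $a\rho(a)$.

The neighbors of $o$ are exactly the vertices $x_{ab}$. Two distinct vertices other than $o$ are adjacent unless one of the following holds:
\begin{enumerate}
\item one of them uses an arc opposite to an arc used by the other;
\item they are $p_\rho$ and $p_{\rho'}$, with $\rho$ and $\rho'$ incomparable;
\item they are $p_\rho$ and $x_{ab}$, with $b<\rho(a)$.
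\end{enumerate}
\end{definition}

\begin{example}
For $k=3$ we can identify $U$ with $\R$ so that $\xi_{12}=\xi_{23}=\xi_{31}=1$. The six vectors $x_{ab}$ span the cone over a triangular prism, and $o$ is its center. The three nonedges $x_{ab}x_{ba}$ are diagonals of the three square faces, chosen cyclically as in Sch\"onhardt's example. The two vertices $p_\rho$ are cone points over the top and bottom triangles.
\end{example}

\begin{lemma}\label{lm:local}
Every point of $\R^k_{\ge0}\times U$ has exactly one clique expansion in $G_k$.
\end{lemma}

\begin{proof}
Fix $(\lambda,z)$ with $\lambda\ge0$, and let $(\theta,y)$ solve \eqref{eq:reduced}. Consider any clique expansion
\[
(\lambda,z)=\theta_0\,o+\sum c_{ab}\,x_{ab}+\sum r_\rho\,p_\rho,
\]
where vertices outside the clique have coefficient zero. Put $r=\sum r_\rho$. By rule (1), the array $c_{ab}+\sum_{\rho(a)=b}r_\rho$ is reduced, and together with the scalar $\theta_0-r$ it solves \eqref{eq:reduced}. Lemma~\ref{lm:reduced} gives
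\begin{equation}\label{eq:split}
\theta=\theta_0-r,\qquad y_{ab}=c_{ab}+\sum_{\rho:\,\rho(a)=b}r_\rho.
\end{equation}
Conversely, any coefficients satisfying \eqref{eq:split} represent $(\lambda,z)$. Since $o$ is adjacent to no $p_\rho$, at most one of $\theta_0$ and $r$ is nonzero.

If $\theta\ge0$, this forces $r=0$, $\theta_0=\theta$ and $c=y$. These coefficients are indeed supported on a clique, because $y$ is reduced.

If $\theta<0$, it forces $\theta_0=0$ and $r=-\theta$. We now use the rule that defines the staircase triangulation of a product of simplices. For each $a$ we have $\sum_b y_{ab}=\lambda_a+r\ge r$. Cut $[0,\lambda_a+r)$ into consecutive half-open intervals $J_{ab}$ of lengths $y_{ab}$, in increasing order of $b$. For $0\le\tau<r$, define $\rho_\tau(a)$ to be the index $b$ with $\tau\in J_{ab}$. As $y$ is reduced, $\rho_\tau$ is a selector, and it is weakly increasing in $\tau$. Set
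\begin{equation}\label{eq:stair}
r_\rho=\operatorname{length}\{\tau\in[0,r):\rho_\tau=\rho\},\qquad c_{ab}=\operatorname{length}\bigl(J_{ab}\cap[r,\infty)\bigr).
\end{equation}
These coefficients satisfy \eqref{eq:split}. Their support is a clique: all arcs used lie in the support of $y$, the selectors $\rho_\tau$ form a chain, and $c_{ab}>0$ implies $b\ge\rho_\tau(a)$ for every $\tau<r$.

It remains to show uniqueness when $\theta<0$. By rule (2), the selectors in a clique expansion form a chain $\rho_1<\dots<\rho_j$. For each $a$, lay down intervals of lengths $r_{\rho_1},\dots,r_{\rho_j}$ with labels $\rho_1(a),\dots,\rho_j(a)$. Follow them by intervals of lengths $c_{ab}>0$ with labels $b$, in increasing order of $b$. By rule (3) the labels weakly increase. By \eqref{eq:split} the total length labeled $b$ is $y_{ab}$. So the set labeled $b$ is $J_{ab}$, and the coefficients are those in \eqref{eq:stair}.
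\end{proof}

We next place a copy of this configuration in each of $q^k$ cells of a join of $k$ cycles. Give the vertices of $G_k$ the \emph{supports}
\[
S(o)=[k],\qquad S(x_{ab})=\{a\},\qquad S(p_\rho)=\emptyset.
\]
The vector of a vertex $x$ then has the form $\bigl(\sum_{a\in S(x)}e_a,\ \zeta(x)\bigr)$ with $\zeta(x)\in U$. Introduce further symbols $u_1,\dots,u_k$, with $S(u_a)=\{a\}$ and $\zeta(u_a)=0$. For $q\ge2$ and $j\in\mathbb Z/2q$, let $\varepsilon_j\in\R^2$ be the unit vector at angle $\pi j/q$.

\begin{definition}
The vertices of $\Gamma_{k,q}$ are pairs $(x,t)$, where $t:S(x)\to\mathbb Z/2q$, of two kinds:
\begin{itemize}
\item \emph{lifts}, for which $x$ is a vertex of $G_k$ and all values of $t$ are odd;
\item \emph{separators}, for which $x=u_a$ and $t(a)$ is even.
\end{itemize}
Distinct vertices $(x,t)$ and $(x',t')$ are adjacent when both of the following hold:
\begin{enumerate}
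\item[(i)] $t(a)-t'(a)\in\{0,\pm1\}$ for all $a\in S(x)\cap S(x')$;
\item[(ii)] if both are lifts, then $x$ and $x'$ are distinct and adjacent in $G_k$.
\end{enumerate}
The complex $\Gamma_{k,q}$ is the clique complex of this graph.
\end{definition}

\begin{proposition}\label{prop:Gamma}
Let $d=\binom{k+1}{2}+1$. Then $\Gamma_{k,q}$ is a flag PL $(d-1)$-sphere. The $q^k$ lifts of $o$ are independent, and each has link $O_{d-1}$. The number of other vertices is $k^2q+O(1)$.
\end{proposition}

\begin{proof}
The space $(\R^2)^k\times U$ has dimension $2k+\binom{k-1}{2}=d$. Assign to $(x,t)$ the vector whose $U$-component is $\zeta(x)$, and whose $a$th planar component is $\varepsilon_{t(a)}$ if $a\in S(x)$ and $0$ otherwise. We show that every point $(\omega_1,\dots,\omega_k,z)$ has exactly one clique expansion.

Write
\[
\omega_a=\mu_a\varepsilon_{i_a}+\lambda_a\varepsilon_{j_a},
\]
where $\mu_a,\lambda_a\ge0$, $i_a$ is even, $j_a$ is odd, and $i_a-j_a=\pm1$. The coefficients are uniquely determined, and so is each index whose coefficient is nonzero.

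Consider a clique expansion of the point. By (i), the values $t(a)$ occurring in the clique are pairwise equal or consecutive. Since $2q\ge4$, they include at most one even and at most one odd value. It follows that the separators in the expansion are the vertices $(u_a,i_a)$ with $\mu_a>0$, with coefficients $\mu_a$. It also follows that every lift $(x,t)$ in the expansion has $\lambda_a>0$ and $t(a)=j_a$ for all $a\in S(x)$. By (ii), forgetting $t$ turns these lifts into a clique expansion of $(\lambda,z)$ in $G_k$. That expansion is unique by Lemma~\ref{lm:local}, which proves uniqueness.

For existence, take the expansion of $(\lambda,z)$ in $G_k$, lift each of its vertices using $t(a)=j_a$, and add the separators just described. Conditions (i) and (ii) hold for all pairs. Thus $\Gamma_{k,q}$ is a flag PL $(d-1)$-sphere.

The lifts of $o$ are independent by (ii). The neighbors of $(o,t)$ are the lifts $(x_{ab},t(a))$ and the separators $(u_a,t(a)\pm1)$. The nonedges among them form a perfect matching, consisting of $\binom k2$ pairs with opposite arcs and $k$ pairs of separators. So the link is $O_{d-1}$. Finally, there are $kq$ separators, $k(k-1)q$ lifts of the $x_{ab}$, and just one lift of each $p_\rho$.
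\end{proof}

For $k=2$ there are no selectors, and $\Gamma_{2,q}$ is the subdivided join of two cycles from \cite{DFLWZ}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma~\ref{lm:alln} to the spheres $\Gamma_{k,q}$, with $a=1$ and $b=k^2$. The statement for $d=7$ follows by taking $k=3$ and using Corollary~\ref{cor:7}.
\end{proof}

\subsection{The constant for $\alpha(4,n)$ and $\alpha(5,n)$}

We again subdivide edges between long paths, as in \cite{DFLWZ}, but we use three joins of paths instead of one. The subdivisions are arranged so that some vertices of different paths can afterwards be identified. This reduces the number of vertices outside the independent set.

\begin{proposition}\label{prop:15}
For every $q\ge2$ there is a flag PL $3$-sphere with an independent set $I$ of size $15q^2+6q+1$ and with $15q+O(1)$ other vertices. At least two vertices of $I$ have link $O_3$.
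\end{proposition}

\begin{proof}
\emph{Step 1: a fixed sphere.}
Take four disjoint edges $X=x^-x^+$, $Y=y^-y^+$, $Z=z^-z^+$ and $W=w^-w^+$. Let $D$ be the disk with triangles $z^-z^+w^+$ and $z^-w^-w^+$, and let $SD$ be its suspension with apexes $p,p'$. The complex
\[
K=(X*Y)\cup(X*Z)\cup(Y*W)\cup SD
\]
is flag. To find it inside a $3$-sphere, start with the join of the pentagons
\[
(w^-,w^+,p',x^-,x^+)\quad\text{and}\quad(z^-,z^+,y^-,y^+,c).
\]
Subdivide the edge $z^+w^-$ by a vertex $p$. Then replace the two tetrahedra containing the triangle $z^-w^+c$ by three tetrahedra around the new edge $w^-p'$. The link of $z^-w^+$ becomes the cycle $(z^+,p,w^-,p')$, so the star of this edge is $SD$. The tetrahedra $X*Y$, $X*Z$ and $Y*W$ are unaffected.

Now take the barycentric subdivision relative to $K$, by stellarly subdividing all faces not in $K$ in order of decreasing dimension. The faces of the result are the sets $\tau\cup\{\hat\sigma_1,\dots,\hat\sigma_j\}$, where $\tau\in K$, each $\sigma_i\notin K$, and $\tau\subseteq\sigma_1\subset\dots\subset\sigma_j$. Since $K$ is flag, this is a flag PL sphere in which $K$ is induced. Repeat the relative subdivision once more.

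Call a vertex $u\notin K$ of the final sphere \emph{outer}, and let $N(u)$ be its set of neighbors in $K$. If $u=\hat\sigma$, then $N(u)=\sigma\cap V(K)$. Hence $N(u)$ is a face of $K$, and the sets $N(u),N(u')$ are nested whenever $u,u'$ are adjacent. Also $N(u)$ does not contain the edge $z^-w^+$, whose star lies in $K$.

Call $u$ \emph{$Z$-outer} if $Z\subseteq N(u)$, and \emph{$W$-outer} if $W\subseteq N(u)$. Inspecting the faces of $K$ gives:
\begin{enumerate}
\item[(a)] a $Z$-outer vertex has no neighbor in $Y\cup W$, and a $W$-outer vertex has none in $X\cup Z$;
\item[(b)] no $Z$-outer vertex is adjacent to a $W$-outer vertex;
\item[(c)] if $N(u)$ meets both $Z$ and $W$, then $N(u)\cap(Z\cup W)$ is $\{z^-,w^-\}$ or $\{z^+,w^+\}$.
\end{enumerate}

\emph{Step 2: long paths.}
By repeated edge subdivisions, turn $X,Y,Z,W$ into paths
\[
(x_0,\dots,x_{6q}),\quad(y_0,\dots,y_{6q}),\quad(z_0,\dots,z_{2q}),\quad(w_0,\dots,w_{2q}),
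\]
each starting at its minus end. We keep the names $X,Y,Z,W$ for these induced paths. The pairs of paths $(X,Y)$, $(X,Z)$ and $(Y,W)$ are completely joined. There are no edges between $X$ and $W$ or between $Y$ and $Z$. An outer vertex is adjacent to an interior vertex of a path exactly when it is adjacent to both ends, so (a)--(c) remain true.

Retriangulate the subdivided disk $D$, keeping its boundary, so that the edges between $Z$ and $W$ are precisely
\[
z_lw_l\quad(0\le l\le2q)\qquad\text{and}\qquad z_lw_{l+1}\quad(0\le l<2q).
\]
Retriangulate $SD$ as the suspension of this new disk. All previous edges between $Z$ and $W$ lay in $D$, so we again have a PL sphere.

This sphere is flag. Indeed, by (c), a clique containing an interior edge of the new disk lies in the vertex set of $SD$, which is induced and flag. Any other clique was a face before the retriangulation. It contains no interior edge of the old disk, so it is still a face.

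\emph{Step 3: the independent set.}
Subdivide the edges
\[
x_iy_j\quad(i,j\text{ even}),\qquad z_lx_i\quad(l,i\text{ odd}),\qquad w_ly_j\quad(l,j\text{ odd}),
\]
and let $v(e)$ be the vertex that subdivides $e$. No face contains two of these edges. Two edges of the same family contain distinct vertices of equal parity on one path. Two edges of different families contain a pair from $X\times W$ or from $Y\times Z$. The set $I$ of new vertices is therefore independent, and
\[
|I|=(3q+1)^2+2\cdot3q^2=15q^2+6q+1.
\]
For even $0<i,j<6q$, the edge $x_iy_j$ had as its link the $4$-cycle on $x_{i\pm1},y_{j\pm1}$. So $v(x_iy_j)$ has link $O_3$. At this point there are $16q+O(1)$ vertices outside $I$.

\emph{Step 4: contractions.}
We claim that for odd $l$ the edge $z_lw_l$ lies in no induced $4$-cycle. Apart from $w_l$ itself, the neighbors of $z_l$ that are not adjacent to $w_l$ are
\[
z_{l+1},\qquad x_i\ (i\text{ even}),\qquad v(z_lx_i)\ (i\text{ odd}),\qquad\text{the $Z$-outer vertices}.
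\]
The corresponding neighbors of $w_l$ are
\[
w_{l-1},\qquad y_j\ (j\text{ even}),\qquad v(w_ly_j)\ (j\text{ odd}),\qquad\text{the $W$-outer vertices}.
\]
An induced $4$-cycle through $z_lw_l$ would require an edge between these two lists.

Every neighbor of $v(z_lx_i)$ other than $z_l$ and $x_i$ is adjacent to $z_l$, so $v(z_lx_i)$ has no neighbor in the second list. Symmetrically, $v(w_ly_j)$ has none in the first. Edges involving outer vertices are excluded by (a) and (b). There are no edges between $X$ and $W$ or between $Y$ and $Z$, and $z_{l+1}w_{l-1}$ is not an edge. Finally, the edges $x_iy_j$ with $i,j$ even were removed in Step~3. This proves the claim.

For distinct odd $l$ and $l'$, no vertex of $z_lw_l$ is adjacent to a vertex of $z_{l'}w_{l'}$. So contracting one of these edges leaves the subgraph induced on the other edge and its neighbors unchanged. By Lemma~\ref{lm:moves}, we can contract all $q$ of them and retain a flag PL sphere. The set $I$ remains independent, the octahedral links found above are unchanged, and $15q+O(1)$ vertices remain outside $I$.
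\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:15}]
Apply Lemma~\ref{lm:alln} to Proposition~\ref{prop:15}, with $d=4$, $k=2$ and $a=b=15$.
\end{proof}

\section{The case of flag polytopes}

In a polytope, each vertex of an independent set can be charged to a different nonedge. We use the standard fact that the vertices of a polytope lying in an open halfspace induce a connected subgraph.

\begin{lemma}\label{lm:pol}
Let $P$ be a simplicial $d$-polytope with flag boundary, where $d\ge4$. If $I$ is an independent set and $m$ vertices lie outside $I$, then $|I|\le\binom m2$.
\end{lemma}

\begin{proof}
Perturb the vertex set $V$ into general position; this does not change $\partial P$. As $P$ is not a simplex, $|V|\ge d+2$.

Fix $v\in I$. The $d$-polytope $\conv(V\setminus\{v\})$ has a facet whose hyperplane has $v$ strictly on its outer side. Let $F$ be the vertex set of this facet. There is an affine function that vanishes on $F$, is positive at $v$, and is negative at all remaining vertices. The hyperplane spanned by $F$ has vertices of $P$ on both sides, so $F$ is not a face of $\partial P$. By flagness, $F$ contains two nonadjacent vertices $a$ and $b$.

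Since $F$ is affinely independent, we may perturb the function to take any sufficiently small prescribed values on $F$. One such perturbation is positive only at $v$ and $a$. Thus $a$ is adjacent to $v$, and $a\notin I$. Likewise $b\notin I$. Another perturbation gives a function $\ell_v$ that vanishes at $a$ and $b$, is positive at $v$, and is negative at every other vertex.

Suppose that distinct $v,v'\in I$ are assigned the same pair $\{a,b\}$. For $0\le t\le1$, the function $\ell^t=(1-t)\ell_v+t\ell_{v'}$ vanishes at $a,b$ and is negative on $V\setminus\{a,b,v,v'\}$. It cannot be nonpositive at both $v$ and $v'$, for then $a$ and $b$ would lie in a proper face of $P$ and would be adjacent. So the nonempty, relatively open sets
\[
\{t:\ell^t(v)>0\}\quad\text{and}\quad\{t:\ell^t(v')>0\}
\]
cover $[0,1]$, and hence intersect. For $t$ in their intersection, $v$ and $v'$ are the only vertices in an open halfspace. They are therefore adjacent, a contradiction. Thus $v\mapsto\{a,b\}$ is an injection from $I$ into the pairs of vertices outside $I$.
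\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pol}]
Lemma~\ref{lm:pol} gives $n\le m+\binom m2$, so $m\ge\sqrt{2n}-\frac12$.

For the lower bound we use the construction of \cite{DFLWZ}. Let $n$ be large and $q=\lceil\sqrt n\,\rceil$. The join of two $2q$-cycles and $O_{d-4}$ is flag, and it bounds a free sum of polygons and segments. Among the $q^2$ edges joining odd vertices of the two cycles, no two lie in a common face. Subdivide $n-4q-2(d-4)$ of them. This preserves flagness and polytopality, and the new vertices are independent.
\end{proof}

\begin{corollary}
For $k\ge3$ and large $q$, the flag sphere $\Gamma_{k,q}$ is realized by a complete simplicial fan but is not isomorphic to the boundary of a polytope.
\end{corollary}

\begin{proof}
It has an independent set of size $q^k$ with only $O(q)$ vertices outside it, which Lemma~\ref{lm:pol} forbids for polytopes.
\end{proof}

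\section{Concluding remarks}

Let $k(d)=\lfloor(\sqrt{8d-7}-1)/2\rfloor$, the largest $k$ with $\binom{k+1}{2}<d$. For every $d\ge4$ we now have
\[
\Omega\bigl(n^{1/\lfloor d/2\rfloor}\bigr)\le\delta_d(n)\le O\bigl(n^{1/k(d)}\bigr).
\]
The two exponents agree exactly for $d=4,5,7$.

\begin{problem}
Determine the order of $\delta_d(n)$ for $d=6$ and for $d\ge8$. In particular, is it always $n^{1/k(d)}$?
\end{problem}

By Theorem~\ref{thm:pol}, a family of flag $5$-spheres with deficit $o(\sqrt n)$ would have to be nonpolytopal for large $n$.

For $d=4,5$, Theorem~\ref{thm:15} and the bound of \cite{DFLWZ} place every limit point of $\delta_d(n)/\sqrt n$ in the interval $[\sqrt{12},\sqrt{15}]$.

\begin{problem}
Does $\delta_4(n)/\sqrt n$ converge to $\sqrt{15}$?
\end{problem}

{\small
\begin{thebibliography}{9}

\bibitem{Ath}
C.~A. Athanasiadis, Some combinatorial properties of flag simplicial pseudomanifolds and spheres, \emph{Ark. Mat.} 49 (2011), 17--29.

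\bibitem{CPS}
C.~Ceballos, A.~Padrol and C.~Sarmiento, Dyck path triangulations and extendability, arXiv:1402.5111.

\bibitem{CN}
M.~Chudnovsky and E.~Nevo, Stable sets in flag spheres, arXiv:2110.14394.

\bibitem{DFLWZ}
J.~A. De Loera, E.~X. Fang, J.~Lu, T.~Wei and H.~Zheng, Sharp bounds on the independence number of simplicial spheres, arXiv:2608.05568.

\bibitem{Klee}
V.~Klee, A property of $d$-polyhedral graphs, \emph{J. Math. Mech.} 13 (1964), 1039--1042.

\bibitem{LN}
F.~H. Lutz and E.~Nevo, Stellar theory for flag complexes, \emph{Math. Scand.} 118 (2016), 70--82.

\bibitem{Sch}
E.~Sch\"onhardt, \"Uber die Zerlegung von Dreieckspolyedern in Tetraeder, \emph{Math. Ann.} 98 (1928), 309--312.

\bibitem{Shah}
V.~Shah, Large independent sets in flag spheres, arXiv:2606.16109.

\bibitem{Stanley}
R.~P. Stanley, \emph{Combinatorics and Commutative Algebra}, 2nd ed., Birkh\"auser, 1996.

\end{thebibliography}
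}
\end{document}
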